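\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fo}{F_{\mathrm{op}}}
\newcommand{\Fc}{F_{\mathrm{cl}}}
\newcommand{\rad}{\operatorname{rad}}

\title{\bf A short proof of criticality for the $q\ge4$ random-cluster
model on isoradial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beffara, Duminil-Copin and Smirnov located the critical point of the
random-cluster model with $q\ge4$ on isoradial graphs, and proved
exponential decay below it. We give a short proof of their theorems. A
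parafermionic observable is placed on the outer boundary of a cluster
and started from an arbitrary point of the plane. Closing one edge gives
an inequality for this observable, and a summation by parts turns the
inequality into exponential decay. This requires no boundary estimate
and no correlation inequality. A separate argument removes the
periodicity assumption from their main theorem.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

The random-cluster model of Fortuin and Kasteleyn \cite{FK72} weights a
percolation configuration by a factor $q$ for each cluster. It includes
Bernoulli percolation and encodes the correlations of the Ising and
Potts models; see \cite{Gri06}. On the square lattice its critical point
is the self-dual point for every $q\ge1$ \cite{BD12}. Several proofs of
this are now available, for instance through the general sharpness
theorem of \cite{DRT19} or, for $1\le q\le4$, through parafermionic
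observables \cite{MS18}.

A planar graph is \emph{isoradial} if its faces tile the plane and each
of them is inscribed in a unit circle whose centre lies inside the face.
Such a graph carries canonical edge-weights, but it is usually not
isomorphic to its dual. Sharpness and duality therefore do not suffice
to show that these weights are critical. For $q\ge4$, criticality was
proved by Beffara, Duminil-Copin and Smirnov \cite{BDS15}, using a
parafermionic observable. Duminil-Copin, Li and Manolescu \cite{DLM18}
later treated all $q\ge1$ on periodic graphs. Following the approach of
\cite{GM14} for percolation, they use star-triangle transformations to
transport the description of the critical phase from the square lattice.
This gives much more information, but the proof is considerably longer.

The purpose of this note is to prove the theorems of \cite{BDS15} by a
short and direct argument.

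\subsection{Statement of the results}

Let $G_\infty$ be an isoradial graph. Write $\theta_e\in(0,\pi)$ for the
angle under which an edge $e$ is seen from the centre of an adjacent
face. For $\theta>0$, the \emph{bounded-angle property} is the condition
\[
(\mathrm{BAP}_\theta)\qquad \theta\le\theta_e\le\pi-\theta
\quad\text{for every edge }e.
\]
It holds for some $\theta$ if $G_\infty$ is \emph{periodic}, that is,
invariant under two independent translations. For $q\ge4$, define
$\sigma\ge0$ by $2\cosh(\sigma\pi/2)=\sqrt q$, and for $\beta>0$ define
edge-weights $p_e$ by
\begin{equation}\label{eq:weights}
\frac{p_e}{1-p_e}=\beta\sqrt q\,x_e,\qquad
x_e=\frac{\sinh(\sigma(\pi-\theta_e)/2)}{\sinh(\sigma\theta_e/2)}.
\end{equation}
For $q=4$, $x_e$ is the limiting value $(\pi-\theta_e)/\theta_e$. Let
$\phi^0_\beta$ and $\phi^1_\beta$ be the free and wired random-cluster
measures on $G_\infty$ with these parameters. The following three
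theorems are those of \cite{BDS15}.

\begin{theorem}\label{thm:decay}
Let $q\ge4$, $\theta>0$ and $\beta<1$. There is $c=c(\beta,q,\theta)>0$
such that, on every isoradial graph satisfying $(\mathrm{BAP}_\theta)$
and for all vertices $u,v$,
\[
\phi^0_\beta(u\leftrightarrow v)\le\exp(-c|u-v|).
\]
\end{theorem}

\begin{theorem}\label{thm:main}
Let $q\ge4$ and let $G_\infty$ be a periodic isoradial graph.
\begin{enumerate}
\item For $\beta\ne1$ there is only one infinite-volume measure.
\item For $\beta<1$, all clusters are finite $\phi^0_\beta$-almost surely.
\item For $\beta>1$, exactly one cluster is infinite
$\phi^0_\beta$-almost surely.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:weak}
Let $q\ge4$ and let $G_\infty$ be an isoradial graph satisfying
$(\mathrm{BAP}_\theta)$.
\begin{enumerate}
\item For $\beta<1$, all clusters are finite $\phi^0_\beta$-almost surely.
\item For $\beta>1$, exactly one cluster is infinite
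$\phi^1_\beta$-almost surely.
\end{enumerate}
\end{theorem}

It is asked in \cite{BDS15} how to dispense with periodicity. The next
statement does so, and is new to our knowledge. It plays no part in the
proofs of the other three.

\begin{theorem}\label{thm:aperiodic}
Theorem~\ref{thm:main} holds on every isoradial graph satisfying
$(\mathrm{BAP}_\theta)$.
\end{theorem}

\paragraph{The method and its origins.}
Observables built from the winding of an interface, and the idea of
studying them by switching one edge, are due to Smirnov \cite{Smi10};
see also Riva and Cardy \cite{RC06}. They were used away from criticality
for $q=2$ in \cite{BD12b}. From \cite{BDS15}, the closest work, we take
the real weights $\ee^{\pm\sigma W}$, where $W$ is the winding, the idea
of adding the two, and the observation that $\beta<1$ acts as a mass.
The algebra in Lemma~\ref{lem:switch} is a form of the local relation
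in that paper.

In \cite{BDS15} the interface starts on the boundary of a domain, which
makes the local relation exact. Most of the work then goes into handling
this boundary. The boundary values of the observable are bounded at
$\beta=1$, the winding of the boundary is estimated, and the domain is
peeled layer by layer. Infinite clusters in strips are excluded to obtain
decay in a half-plane. Finally, an outermost dual circuit is explored to
pass to the full plane.

Our contribution is to start the interface anywhere, and to keep it only
when it is the \emph{outer} boundary of a cluster. The exact relation is
lost, but an inequality in the useful direction survives. It holds at
every edge of $G_\infty$, including those outside the finite graph
carrying the measure. There is thus no boundary to consider, and the
steps listed above are replaced by one summation by parts against an
exponential weight, a familiar device for massive equations \cite{CT73}.
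The passage from exponential decay to Theorems~\ref{thm:main}
and~\ref{thm:weak} uses classical arguments, as in \cite{BDS15}; we
include them in full.

\paragraph{Applications.}
For a lattice of congruent rectangles, the two values of $\theta_e$ add
up to $\pi$, so the product of the two values of $x_e$ is $1$.
Theorem~\ref{thm:main} then gives the critical curve
$p_1p_2=q(1-p_1)(1-p_2)$ of the anisotropic square lattice. The
corollaries of \cite{BDS15} on the triangular and hexagonal lattices and
on Potts models are likewise consequences of Theorem~\ref{thm:main}.

\subsection{Open questions}

For $q<4$, our weight $\cosh(\sigma W)$ becomes a cosine and changes
sign. We do not know whether a positive substitute exists. We also leave
open the question, raised in \cite{BDS15}, of removing the bounded-angle
property.

\paragraph{Organization of the paper.}
Section~\ref{sec:basic} recalls standard facts and defines the
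observable. Section~\ref{sec:ineq} contains the inequality and the
summation by parts. Theorem~\ref{thm:decay} is proved in
Section~\ref{sec:decay}, and the other theorems in
Section~\ref{sec:rest}.

\section{Basic features of the model}\label{sec:basic}

From now on $G_\infty$ satisfies $(\mathrm{BAP}_\theta)$. Positive
constants $c,C,\dots$ depend only on $\beta,q,\theta$.

\paragraph{Rhombi.}
The centres of the faces are the vertices of the dual graph
$G^*_\infty$. An edge $e$ and its dual $e^*$ are the diagonals of a
rhombus $R_e$ with unit sides, whose angle at the dual vertices is
$\theta_e$. These rhombi tile the plane. Each has area at least
$\sin\theta$ and diameter at most $2$, so a unit disc meets a bounded
number of them. This justifies all the counting estimates below.

We call the midpoint of a side of a rhombus a \emph{corner}. The four
corners of $R_e$ are at distance $1/2$ from its centre. We write $|e-z|$
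for the distance from this centre to a point $z$.

\paragraph{Random-cluster measures.}
A configuration $\omega$ is identified with its set of open edges. For a
finite subgraph $G$, let $\partial G$ be the set of its vertices that are
incident to an edge outside $G$. The free ($i=0$) and wired ($i=1$)
measures on $G$ are
\[
\phi^i_{G,\beta}(\omega)=\frac1{Z^i_G(\beta)}\,q^{k_i(\omega)}
\prod_{e\in\omega}\beta\sqrt q\,x_e .
\]
Here $k_0$ counts the clusters, and $k_1$ counts them after identifying
the vertices of $\partial G$. Under the free measure we regard the edges
outside $G$ as closed.

We use the following standard facts \cite[Chapters 3, 4 and 6]{Gri06},
where $\preceq$ denotes stochastic domination. As $G\uparrow G_\infty$,
the measures $\phi^0_{G,\beta}$ increase to $\phi^0_\beta$, and the
measures $\phi^1_{G,\beta}$ decrease to $\phi^1_\beta$. Both limits are
increasing in $\beta$, and $\phi^0_\beta\preceq\phi^1_\beta$. Every
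infinite-volume (Gibbs) measure lies between them, so uniqueness amounts
to $\phi^0_\beta=\phi^1_\beta$.

\paragraph{Duality.}
The graph $G^*_\infty$ is isoradial, with $\theta_{e^*}=\pi-\theta_e$
and $x_{e^*}=1/x_e$. Declare $e^*$ open when $e$ is closed. If $\omega$
has law $\phi^i_\beta$, the dual configuration has law
$\phi^{1-i}_{1/\beta}$ on $G^*_\infty$. By planarity, if all clusters are
finite then every bounded set is surrounded by an open dual circuit. The
same holds with the roles of primal and dual exchanged.

\paragraph{Loops.}
Let $\omega$ have finitely many open edges. In each rhombus, join the
four corners by two oriented segments, called \emph{steps}, as in
Figure~\ref{fig:steps}. They are parallel to $e$ if $e$ is open and to
$e^*$ otherwise, and they keep the primal vertices on their left. The
steps form disjoint simple polygons, the \emph{loops}, which never cross
an open edge. These are the boundary components of the thickened
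clusters. In particular, every cluster is surrounded by a
counterclockwise loop, its outer boundary.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\draw[gray] (-1.6,0)--(0,-1)--(1.6,0)--(0,1)--cycle;
\draw[line width=2pt] (-1.6,0)--(1.6,0);
\fill (-1.6,0) circle (2.5pt) (1.6,0) circle (2.5pt);
\draw[fill=white] (0,1) circle (2.5pt) (0,-1) circle (2.5pt);
\draw[->,thick] (-.8,-.5)--(.8,-.5);
\draw[->,thick] (.8,.5)--(-.8,.5);
\node[below left] at (-.8,-.5) {$a$};
\node[below right] at (.8,-.5) {$b$};
\node[above right] at (.8,.5) {$a'$};
\node[above left] at (-.8,.5) {$b'$};
\node at (0,-1.5) {$e$ open: turn $-\theta_e$};
\begin{scope}[xshift=5cm]
\draw[gray] (-1.6,0)--(0,-1)--(1.6,0)--(0,1)--cycle;
\draw[dashed] (0,-1)--(0,1);
\fill (-1.6,0) circle (2.5pt) (1.6,0) circle (2.5pt);
\draw[fill=white] (0,1) circle (2.5pt) (0,-1) circle (2.5pt);
\draw[->,thick] (-.8,-.5)--(-.8,.5);
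\draw[->,thick] (.8,.5)--(.8,-.5);
\node[below left] at (-.8,-.5) {$a$};
\node[below right] at (.8,-.5) {$b$};
\node[above right] at (.8,.5) {$a'$};
\node[above left] at (-.8,.5) {$b'$};
\node at (0,-1.5) {$e$ closed: turn $\pi-\theta_e$};
\end{scope}
\end{tikzpicture}
\caption{The steps in $R_e$. Primal vertices are black, dual vertices
white.}
\label{fig:steps}
\end{figure}

The \emph{turn} of a step in $R_e$ is $-\theta_e$ if $e$ is open, and
$\pi-\theta_e$ if $e$ is closed. It is the angle through which the side
of $R_e$ at the tail of the step pivots to reach the side at its head.
Consecutive steps with turns $t$ and $t'$ form an exterior angle
$(t+t')/2$. Since loops are simple polygons,
\begin{equation}\label{eq:turn}
\text{the total turn of a loop is }
\begin{cases}
2\pi&\text{if it is counterclockwise,}\\
-2\pi&\text{if it is clockwise.}
\end{cases}
\end{equation}

\paragraph{The observable.}
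Let $q>4$, so that $\sigma>0$. Fix any corner $z$. Let
$\gamma=\gamma(\omega)$ be the loop through $z$, and let $A_z$ be the
event that it is counterclockwise. Number its steps $1,\dots,\ell$
starting from $z$, and suppose that step $k$ lies in $R_{e_k}$ and has
turn $t_k$. The \emph{winding} after $k$ steps is $W_k=t_1+\dots+t_k$,
and the \emph{angle} of step $k$ is $m_k=(W_{k-1}+W_k)/2$. Set
\begin{equation}\label{eq:D}
D_k=\sinh(\sigma W_k)-\sinh(\sigma W_{k-1})
=2\sinh(\sigma t_k/2)\cosh(\sigma m_k).
\end{equation}
Thus $D_k$ is negative if $e_k$ is open and positive if $e_k$ is closed.
Given a probability measure $\mu$ on configurations, define for every
edge $e$ of $G_\infty$
\[
X_e=\one_{A_z}\sum_{k:\,e_k=e}|D_k|,\qquad
\Fo(e)=\mu[X_e\one_{e\text{ open}}],\qquad
\Fc(e)=\mu[X_e\one_{e\text{ closed}}],
\]
and let $F=\Fo+\Fc$.

\section{An inequality for the observable}\label{sec:ineq}

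In this section $q>4$ and $\beta<1$. We let $\mu$ be any probability
measure on the subsets of a finite set of edges such that, for all
$\omega$ and all $e\in\omega$,
\begin{equation}\label{eq:H}
\mu(\omega)\le\beta x_e\,\mu(\omega\setminus\{e\})\times
\begin{cases}
\sqrt q&\text{if $e$ lies on a cycle of $\omega$,}\\
1/\sqrt q&\text{otherwise.}
\end{cases}
\end{equation}
The free measures $\phi^0_{G,\beta}$ satisfy this with equality. Allowing
an inequality will take care of the case $q=4$.

\begin{lemma}\label{lem:switch}
For every edge $e$ of $G_\infty$, we have $\Fo(e)\le\beta\Fc(e)$.
\end{lemma}

\begin{proof}
Let $\omega$ be a configuration with $e$ open and $X_e(\omega)>0$, and
let $\omega'=\omega\setminus\{e\}$. Since $\omega\mapsto\omega'$ is
injective, it suffices to prove that
\begin{equation}\label{eq:pair}
\mu(\omega)X_e(\omega)\le\beta\,\mu(\omega')X_e(\omega').
\end{equation}

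Let $a\to b$ be the first step of $\gamma(\omega)$ in $R_e$, and let
$a'\to b'$ be the other step in $R_e$. The loops $\gamma(\omega)$ and
$\gamma(\omega')$ agree from $z$ to $a$, where they have a common winding
$W$. Closing $e$ replaces the two steps by $a\to b'$ and $a'\to b$, and
raises the sum of their turns by $2\pi$.

\smallskip\noindent\emph{Case 1: the step $a'\to b'$ belongs to
$\gamma(\omega)$.}
Then $e$ lies on no open cycle, for such a cycle would separate the two
steps. Closing $e$ splits $\gamma(\omega)$ into $\gamma(\omega')$ and a
second loop, formed by the path from $b$ to $a'$ and the step $a'\to b$.
Their total turns add up to $4\pi$, so by \eqref{eq:turn} both equal
$2\pi$. Hence $\omega'\in A_z$, and the path from $b$ to $a'$ turns by
$\pi+\theta_e$. It follows that $\gamma(\omega)$ reaches $a'$ with
winding $W+\pi$. The only step of $\gamma(\omega')$ in $R_e$ has angle
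$m=W+(\pi-\theta_e)/2$, and the two steps of $\gamma(\omega)$ in $R_e$
have angles $m\pm\pi/2$.

\smallskip\noindent\emph{Case 2: the step $a'\to b'$ belongs to another
loop, of total turn $T$.}
Closing $e$ merges the two loops into $\gamma(\omega')$, whose total turn
is $4\pi+T$. By \eqref{eq:turn}, $T=-2\pi$. Hence $\omega'\in A_z$, and
the path from $b'$ to $a'$ turns by $-2\pi+\theta_e$. It follows that
$\gamma(\omega')$ reaches $a'$ with winding $W-\pi$. The only step of
$\gamma(\omega)$ in $R_e$ has angle $m=W-\theta_e/2$, and the two steps
of $\gamma(\omega')$ in $R_e$ have angles $m\pm\pi/2$.

\smallskip
By the definition of $\sigma$,
\[
\cosh\big(\sigma(m+\tfrac\pi2)\big)+\cosh\big(\sigma(m-\tfrac\pi2)\big)
=\sqrt q\,\cosh(\sigma m).
\]
Together with \eqref{eq:D}, \eqref{eq:weights} and \eqref{eq:H}, this
gives
\begin{align*}
\text{Case 1:}\quad
X_e(\omega)&=\frac{\sqrt q}{x_e}\,X_e(\omega'),&
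\mu(\omega)&\le\frac{\beta x_e}{\sqrt q}\,\mu(\omega');\\
\text{Case 2:}\quad
X_e(\omega)&=\frac1{x_e\sqrt q}\,X_e(\omega'),&
\mu(\omega)&\le\beta x_e\sqrt q\,\mu(\omega').
\end{align*}
In both cases \eqref{eq:pair} follows.
\end{proof}

\begin{remark}
The map $\omega\mapsto\omega'$ need not reach all the configurations
contributing to $\Fc(e)$. Opening $e$ may make the loop through $z$
clockwise, or may be forbidden by $\mu$. The configurations left over
only increase $\Fc(e)$, which is why neither the starting point nor the
boundary needs any attention.
\end{remark}

\begin{proposition}\label{prop:sum}
There are $c,C>0$, depending only on $\beta,q,\theta$, such that
\[
\sum_e\ee^{c|e-z|}F(e)\le C .
\]
\end{proposition}

\begin{proof}
Since $\theta\le|t_k|\le\pi$, formula \eqref{eq:D} gives
\begin{equation}\label{eq:lower}
|D_k|\ge\sigma\theta\cosh(\sigma m_k),\qquad\text{and so}\qquad
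|\sinh(\sigma W_k)|\le K|D_k|
\quad\text{with }K=\frac{\ee^{\sigma\pi/2}}{\sigma\theta}.
\end{equation}
Choose $c>0$ so that $K(\ee^c-1)=(1-\beta)/4$, and put
$h(e)=\ee^{c|e-z|}$. The centres of consecutive rhombi along $\gamma$ are
at distance at most $1$, so $|h(e_k)-h(e_{k+1})|\le(\ee^c-1)h(e_k)$. On
$A_z$ we have $W_0=0$ and $W_\ell=2\pi$, and summation by parts yields
\begin{align*}
\sum_{k=1}^\ell h(e_k)D_k
&=h(e_\ell)\sinh(2\pi\sigma)
+\sum_{k=1}^{\ell-1}\big(h(e_k)-h(e_{k+1})\big)\sinh(\sigma W_k)\\
&\le\ee^{c/2}\sinh(2\pi\sigma)
+\frac{1-\beta}4\sum_{k=1}^\ell h(e_k)|D_k|.
\end{align*}
Multiplying by $\one_{A_z}$ and taking expectations, we obtain
\[
\sum_eh(e)\big(\Fc(e)-\Fo(e)\big)
\le\ee^{c/2}\sinh(2\pi\sigma)+\frac{1-\beta}4\sum_eh(e)F(e).
\]
These sums have finitely many non-zero terms. By Lemma~\ref{lem:switch},
$\Fc-\Fo\ge(1-\beta)\Fc\ge\frac{1-\beta}2F$. The claim follows with
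$C=4\ee^{c/2}\sinh(2\pi\sigma)/(1-\beta)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:decay}}\label{sec:decay}

Let $\rad(u)=\sup\{|u-v|:u\leftrightarrow v\}$. We first bound the tail
of $\rad(u)$ under a measure $\mu$ as in Section~\ref{sec:ineq}.

Suppose that $A_z$ occurs and that the loop $\gamma$ through $z$
surrounds $u$. Then $u$ lies in the convex hull of $\gamma$, so some
corner of $\gamma$ is at distance at least $|u-z|$ from $z$. The step $k$
leaving this corner has $|e_k-z|\ge|u-z|-1/2$, and $|D_k|\ge\sigma\theta$
by \eqref{eq:lower}. Proposition~\ref{prop:sum} and Markov's inequality
give
\[
\mu(A_z\text{ and $\gamma$ surrounds }u)\le C_1\ee^{-c|u-z|}.
\]
If $\rad(u)\ge r$, then the outer boundary of the cluster of $u$ is a
counterclockwise loop that surrounds $u$ and contains a corner $z$ with
$|u-z|\ge r$. Therefore
\begin{equation}\label{eq:mu}
\mu(\rad(u)\ge r)\le\sum_{z:\,|u-z|\ge r}C_1\ee^{-c|u-z|}
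\le C_2\ee^{-cr/2}.
\end{equation}

For $q>4$, this applies to $\mu=\phi^0_{G,\beta}$. For $q=4$, note that
$x_e$ is positive and jointly continuous in $q\ge4$ and
$\theta_e\in[\theta,\pi-\theta]$. So $\phi^0_{G,\beta}$ satisfies
\eqref{eq:H} for the parameters $\beta'=(1+\beta)/2$ and $q'$, provided
that $q'=q'(\beta,\theta)>4$ is close enough to $4$, and \eqref{eq:mu}
applies again. The event $\{\rad(u)\ge r\}$ depends on finitely many
edges. Letting $G\uparrow G_\infty$ and renaming the constants, we find
for all $q\ge4$ and $\beta<1$
\begin{equation}\label{eq:arm}
\phi^0_\beta(\rad(u)\ge r)\le C\ee^{-cr}.
\end{equation}

It remains to remove the prefactor. Given the other edges, $e$ is closed
with probability at least $1-p_e$. Degrees are bounded and the $p_e$ are
bounded away from $1$, so $u$ is isolated with probability at least
$\varepsilon=\varepsilon(\beta,q,\theta)>0$. For $v\ne u$ we conclude
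that
\[
\phi^0_\beta(u\leftrightarrow v)
\le\min\{1-\varepsilon,\,C\ee^{-c|u-v|}\}\le\ee^{-c'|u-v|}
\]
for a suitable $c'=c'(\beta,q,\theta)>0$. The case $v=u$ is trivial.
\qed

\section{Proofs of the remaining theorems}\label{sec:rest}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
The first item follows from \eqref{eq:arm}. Let $\beta>1$. Under
$\phi^1_\beta$ the dual configuration has law $\phi^0_{1/\beta}$, so it
satisfies \eqref{eq:arm}. By the Borel--Cantelli lemma, almost surely
only finitely many dual vertices $y$ have $\rad(y)\ge|y|$. Every vertex
of an open dual circuit surrounding the origin has this property. There
are thus finitely many such circuits, and an infinite cluster exists.

Moreover, all dual clusters are finite, so every bounded set is
surrounded by an open circuit. Any two infinite clusters meet a common
circuit of this kind, and hence coincide.
\end{proof}

The next proof follows the usual uniqueness arguments
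\cite[Theorems (4.63) and (5.33)]{Gri06}. Let $G_n$ be the subgraph
induced by the vertices within distance $n$ of the origin. Note that
$|\partial G_n|\le Cn$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:weak}, only the first item needs proof, and by
duality we may assume that $\beta<1$. Put
$\delta_s(e)=\phi^1_s(e\text{ open})-\phi^0_s(e\text{ open})\ge0$. Since
$s\frac{d}{ds}\log Z^i_G(s)$ is the expected number of open edges under
$\phi^i_{G,s}$, monotonicity in $G$ gives
\[
\sum_{e\in G_n}\delta_s(e)
\le s\frac{d}{ds}\log\frac{Z^1_{G_n}(s)}{Z^0_{G_n}(s)} .
\]
The ratio on the right lies between $q^{-|\partial G_n|}$ and $1$.
Therefore
\begin{equation}\label{eq:surface}
\int_\beta^1\sum_{e\in G_n}\delta_s(e)\,ds\le|\partial G_n|\log q\le C'n .
\end{equation}
By periodicity, each edge has of order $n^2$ translates in $G_n$, all
with the same value of $\delta_s$. So $\int_\beta^1\delta_s(e)\,ds=0$ for
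every $e$, and some $s\in(\beta,1)$ satisfies $\delta_s\equiv0$. For this
$s$, the ordered measures $\phi^0_s$ and $\phi^1_s$ have the same
one-edge marginals, and are thus equal. Now
$\phi^1_\beta\preceq\phi^1_s=\phi^0_s$, so Theorem~\ref{thm:weak} shows
that
\begin{equation}\label{eq:wired}
\text{all clusters are finite $\phi^1_\beta$-almost surely.}
\end{equation}

Let $E$ be an increasing event depending on the edges within a finite
vertex set $S$. Under $\phi^1_{G_n,\beta}$, condition on the set of
vertices connected to $\partial G_n$. The rest of $G_n$ then carries a
free measure, so
\[
\phi^1_{G_n,\beta}(E)\le\phi^0_\beta(E)
+\phi^1_{G_n,\beta}(S\leftrightarrow\partial G_n).
\]
For each large $m$, the limit superior of the last term is at most
$\phi^1_\beta(S\leftrightarrow\partial G_m)$, which tends to $0$ by
\eqref{eq:wired}. Hence $\phi^1_\beta\preceq\phi^0_\beta$, and the two
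measures coincide.
\end{proof}

This completes the proof of the results of \cite{BDS15}. For the
extension to non-periodic graphs we combine \eqref{eq:surface} with
sprinkling, a technique from \cite{ACCFR83} that was adapted to the
random-cluster model in \cite{GP97}. We use Holley's criterion
\cite[Theorem 4.8]{GHM01}: two strictly positive measures on the subsets
of a finite edge set satisfy $\nu\preceq\nu'$ if
$\nu(e\text{ open}\mid\psi)\le\nu'(e\text{ open}\mid\psi')$ for all $e$
and all configurations $\psi\subset\psi'$ of the other edges.

\begin{proof}[Proof of Theorem~\ref{thm:aperiodic}]
Periodicity served only to deduce \eqref{eq:wired} from
\eqref{eq:surface}, so we redo this step. Fix $\beta<1$ and a vertex,
which we take as the origin $0$. By \eqref{eq:surface} and Fatou's lemma,
there is $s\in(\beta,1)$ with
$\liminf_nn^{-1}\sum_{e\in G_n}\delta_s(e)<\infty$. Couple
$\omega^0\subset\omega^1$ with laws $\phi^0_s$ and $\phi^1_s$, and let
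$N_n$ be the number of edges of $\omega^1\setminus\omega^0$ in $G_n$. By
Fatou's lemma again, $\liminf_nN_n/n<\infty$ almost surely.

Fix $t\in(s,1)$, and let $\chi$ be an independent Bernoulli percolation
of parameter $\eta$. For $\eta>0$ small enough,
\begin{equation}\label{eq:sprinkle}
\omega^0\cup\chi\preceq\phi^0_t
\qquad\text{and}\qquad
\phi^1_\beta\preceq\omega^1\setminus\chi .
\end{equation}
Indeed, in finite volume the conditional probability that $e$ is open is
$y/(1+y)$ or $y/(q+y)$, where $y=s\sqrt q\,x_e$. It is increasing in the
other edges. By $(\mathrm{BAP}_\theta)$, for small $\eta$ it moves by at
least $\eta$ when $s$ is replaced by $t$ or by $\beta$. Adding or
removing $\chi$ moves it by at most $\eta$. Holley's criterion therefore
applies, and \eqref{eq:sprinkle} follows in the limit.

Let $S_j$ be the set of vertices joined to $0$ by a path with at most $j$
edges outside $\omega^0$. Given such a path, $\chi$ contains these edges
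with probability at least $\eta^j$. By \eqref{eq:sprinkle}, and by
\eqref{eq:arm} at parameter $t$,
\[
\mathbb P(S_j\not\subset G_n)\le\eta^{-j}C_t\,\ee^{-c_tn}.
\]
So there is an integer $M$ such that, almost surely, $S_j\subset G_{Mj}$
for all large $j$. Let $\Pi_i$ be the set of edges with exactly one
endpoint in $S_i$. These edges are closed in $\omega^0$ and have both
endpoints in $S_{i+1}$. The sets $\Pi_i$ are therefore disjoint, and for
large $j$,
\[
\sum_{i<j}|\Pi_i\cap\omega^1|\le N_{Mj}.
\]
As $N_n$ is increasing, $\liminf_jN_{Mj}/j<\infty$, and hence
$\liminf_i|\Pi_i\cap\omega^1|<\infty$ almost surely. Since $\chi$ is
independent of these disjoint sets, it almost surely contains one of the
sets $\Pi_i\cap\omega^1$. The cluster of $0$ in $\omega^1\setminus\chi$
then lies in the finite set $S_i$. By \eqref{eq:sprinkle}, this proves
\eqref{eq:wired}.
\end{proof}

\end{document}
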